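\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Cores among generalized Petersen graphs]{Cores among generalized Petersen graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Petersen graph, core, retraction, odd girth.}

\begin{document}

\begin{abstract}
Garc\'ia-Marco and Knauer proved that a non-bipartite generalized Petersen graph $G(n,k)$ is a core exactly when some shortest odd cycle contains a spoke, and they expressed this as an arithmetic condition on $n$ and $k$. We give a short, self-contained proof of their theorem. Their case analysis of possible cores is replaced by one observation: the fixed vertices of a retraction spread along the spokes and along a rim of length $n$.
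\end{abstract}

\maketitle

\section{Introduction}

For integers $n,k$ with $0<k<n/2$, the \emph{generalized Petersen graph} $G(n,k)$ has \emph{outer vertices} $u_i$ and \emph{inner vertices} $v_i$, where $i\in\Z_n$. Its edges are the \emph{outer edges} $u_iu_{i+1}$, the \emph{inner edges} $v_iv_{i+k}$, and the \emph{spokes} $u_iv_i$. Deleting the spokes leaves disjoint cycles, the \emph{rims}: one outer rim of length $n$, and $\gcd(n,k)$ inner rims of length $n/\gcd(n,k)$. The family goes back to Coxeter~\cite{Cox} and Watkins~\cite{Wat}, and its automorphism groups were determined by Frucht, Graver, and Watkins~\cite{FGW}.

A finite graph is a \emph{core} if it has no endomorphisms other than its automorphisms; see~\cite[Chapter~6]{GRbook} for background. Garc\'ia-Marco and Knauer~\cite{GK} determined which graphs $G(n,k)$ are cores (Theorem~\ref{thm:cores}). From this they deduced which ones are endomorphism-transitive (Corollary~\ref{cor:trans}), as had been asked by Fan and Xie. This note gives a simpler proof of their theorem.

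The difficult implication is that $G(n,k)$ is a core if some shortest odd cycle contains a spoke. The only earlier proof we know is~\cite[Proposition~2.8]{GK}. It passes to a smallest retract $X$, excludes that $X$ is a cycle, and transfers symmetries of $G(n,k)$ to $X$ in order to control its degrees. It then eliminates four kinds of candidates for $X$, according to the number of inner rims they contain. Our argument needs none of these steps, because it never describes the shape of a retract. It starts from a lemma of Godsil and Royle~\cite[Lemma~4.6]{GR}: a connected non-bipartite graph is a core if each path with two edges lies on a shortest odd cycle. This hypothesis is too strong here; it fails in the core $G(8,2)$ for paths along an inner rim. However, it is only needed for the paths that share an edge with a fixed connected spanning subgraph (Lemma~\ref{lem:tight}). The new point is that the spokes and a suitable rim always form such a subgraph (Proposition~\ref{prop:core}).

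The other ingredients are known. That paths with two edges through a spoke lie on shortest odd cycles is used in~\cite{GK} to exclude that $X$ is a cycle. Reordering the steps of an odd cycle appears in the computation of the odd girth of $G(n,k)$ by Daneshgar and Madani~\cite{DM}, and in~\cite[Lemma~2.7]{GK}. For the two easier implications we use the same cycles as~\cite{GK} and essentially the same retraction. We describe the latter by a single walk, so that neither its definition nor its verification splits into cases.

\section{Cores and shortest odd cycles}

In this section we prove the characterization and its corollary. A bipartite $G(n,k)$ maps onto one of its edges and is not a core, so only the non-bipartite case is of interest.

\begin{theorem}[{\cite[Theorem~2.1]{GK}}]\label{thm:cores}
Suppose that $G(n,k)$ is not bipartite. Put $d=\gcd(n,k)$, and define the integer $a$ by $0<a<n/d$ and $ak\equiv d \pmod n$. The following are equivalent:
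\begin{itemize}
\item[(a)] $G(n,k)$ is a core;
\item[(b)] some shortest odd cycle of $G(n,k)$ contains a spoke;
\item[(c)] at least one of these conditions is satisfied:
\begin{itemize}
\item[(c.1)] $n/d$ is even,
\item[(c.2)] $a+d$ is even and $a\geq d+2$,
\item[(c.3)] $a+d$ is odd and $a+d+2\leq n/d$.
\end{itemize}
\end{itemize}
\end{theorem}

A graph is \emph{endomorphism-transitive} if each vertex can be sent to each other vertex by an endomorphism.

\begin{corollary}[{\cite[Corollary~2.2]{GK}}]\label{cor:trans}
The graph $G(n,k)$ is endomorphism-transitive if and only if it is bipartite or vertex-transitive.
\end{corollary}

We begin with an arbitrary finite simple non-bipartite graph $G$, whose shortest odd cycles have length $g$. An odd closed walk that is not a cycle splits at a repeated vertex into two shorter closed walks, one of which is odd. Therefore
\begin{equation}\label{eq:walk}
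\text{every odd closed walk of length at most $g$ is a shortest odd cycle.}
\end{equation}
In particular, an endomorphism maps each shortest odd cycle bijectively onto a shortest odd cycle.

Call an edge $e$ \emph{tight} if every path with two edges that contains $e$ lies on a shortest odd cycle.

\begin{lemma}\label{lem:tight}
If $G$ has a connected spanning subgraph consisting of tight edges, then $G$ is a core.
\end{lemma}

\begin{proof}
Let $f$ be an endomorphism. As $G$ is finite, some positive power $r$ of $f$ satisfies $r\circ r=r$, and it suffices to show that $r$ is the identity. Since $r$ fixes the vertices of its image, it fixes at least one vertex.

Let $xy$ be a tight edge with $r(x)=x$. Then $z=r(y)$ is a neighbor of $x$, and $r(z)=r(y)$. If $z\neq y$, then the path $(y,x,z)$ lies on a shortest odd cycle, and $r$ is not injective on this cycle, which is impossible. Thus $r(y)=y$. By connectivity, $r$ fixes every vertex.
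\end{proof}

This gives the main implication of Theorem~\ref{thm:cores}. We use only two automorphisms of $G(n,k)$: the rotation $\alpha$, which adds $1$ to every subscript, and the reflection $\beta$, which negates every subscript.

\begin{proposition}\label{prop:core}
If a shortest odd cycle $C$ of $G(n,k)$ contains a spoke, then $G(n,k)$ is a core.
\end{proposition}

\begin{proof}
Up to $\alpha$ and $\beta$, there are just four paths with two edges:
\[
(v_0,u_0,u_1),\qquad (u_0,v_0,v_k),\qquad (u_{-1},u_0,u_1),\qquad (v_{-k},v_0,v_k).
\]
A spoke of $C$ lies between an outer and an inner edge of $C$, so $C$ contains paths of the first two types. Hence all spokes are tight. Moreover, all outer edges are tight as soon as some shortest odd cycle has two consecutive outer edges, and likewise for inner edges. The spokes together with a rim of length $n$ form a connected spanning subgraph. So, by Lemma~\ref{lem:tight}, it is enough to find a rim of length $n$ whose edges are tight.

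Let $C$ have $p\geq1$ outer and $q\geq1$ inner edges. It passes between outer and inner vertices an even number of times, so it has at least two spokes and $p+q$ is odd. As we traverse $C$, the subscript changes by $\pm1$ at each outer step, by $\pm k$ at each inner step, and not at all along a spoke. These changes sum to $0$ modulo $n$. Now start at $u_0$, make the $p$ outer steps with the same signs, cross a spoke, make the $q$ inner steps with the same signs, and cross a spoke. This is a closed walk $C'$ of odd length $p+q+2\leq |C|$. By~\eqref{eq:walk}, it is a shortest odd cycle.

If $p\geq2$, then $C'$ shows that the edges of the outer rim are tight. If $p=1$, then $q\geq2$, and $C'$ shows that the inner edges are tight. In this case the inner steps sum to $\pm1$ modulo $n$, so $\gcd(n,k)=1$ and the inner edges form a single rim of length $n$.
\end{proof}

The remaining implications come from comparing $d$ with the length of one path in an inner rim.

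\begin{proof}[Proof of Theorem~\ref{thm:cores}]
Proposition~\ref{prop:core} gives (b)$\Rightarrow$(a). Put $m=n/d$. A cycle without spokes is a rim, and has length $m$ or $dm$. So if $m$ is even, every odd cycle contains a spoke, and (a), (b), (c) all hold.

Let $m$ be odd, and let $R$ be the inner rim through $v_0$. The vertices $v_0$ and $v_d=v_{ak}$ divide $R$ into two paths, of lengths $a$ and $m-a$. Exactly one of them has length $\ell\equiv d\pmod 2$; call it $P$, and call the other one $Q$. We have $\ell=a$ if $a+d$ is even, and $\ell=m-a$ otherwise. Hence (c) says precisely that $\ell\geq d+2$.

(c)$\Rightarrow$(b). The paths $Q$ and $(v_0,u_0,u_1,\ldots,u_d,v_d)$ form a cycle of odd length $m-\ell+d+2\leq m$. It contains a spoke, and no cycle without spokes is shorter. Thus (b) holds.

(a)$\Rightarrow$(c). If (c) fails, then $d-\ell$ is even and nonnegative. Following $P$ and then going back and forth along its last edge, we get a walk $(w_0,\ldots,w_d)$ in $R$ from $v_0$ to $v_d$. The rotation $\alpha^d$ preserves $R$ and sends $w_0$ to $w_d$, so the rule $w_{i+d}=\alpha^d(w_i)$ extends this to a walk $(w_i)_{i\in\Z}$ in $R$. Since $d$ divides both $n$ and $k$,
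\[
w_{i+n}=\alpha^n(w_i)=w_i \qquad\text{and}\qquad w_{i+k}=\alpha^k(w_i).
\]
By the first equation, the map
\[
v_i\mapsto w_i,\qquad u_i\mapsto w_{i+1}
\]
is well defined. It sends spokes and outer edges to steps of the walk. By the second equation it also sends inner edges to edges, as $\alpha^k$ moves each inner vertex to a neighbor. So it is an endomorphism with image in $R$, and (a) fails.
\end{proof}

For completeness we derive the corollary, along the lines of~\cite{GK} and with the notation above.

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
Vertex-transitivity clearly implies endomorphism-transitivity. If $G(n,k)$ is bipartite and $x,y$ are vertices, map the color class of $x$ to $y$, and the other class to a neighbor of $y$.

Conversely, let $G(n,k)$ be endomorphism-transitive and not bipartite. If it is a core, it is vertex-transitive. Otherwise (b) and (c) fail. Some endomorphism carries a shortest odd cycle to one through $u_0$. As (b) fails, the latter is the outer rim. As (c) fails, the inner rims are odd, so $m\geq n$ and $d=1$. Now $\ell\leq d=1$, so $v_0v_1$ is an edge and $k=1$. The graph is then a prism, which is vertex-transitive.
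\end{proof}

\section{Conclusions}

The proof of Proposition~\ref{prop:core} makes little use of the special form of the outer rim. It also applies to the connected \emph{$I$-graphs}~\cite{BPZ}, in which the outer edges are $u_iu_{i+j}$ for some $0<j<n/2$ with $\gcd(n,j,k)=1$. Only its last paragraph changes. If $p,q\geq2$, then all edges are tight. If $p=1$, then $j$ is a multiple of $k$ modulo $n$, so $\gcd(n,k)=1$ and the inner edges form a rim of length $n$ whose edges are tight. The case $q=1$ is symmetric. Hence a connected $I$-graph is a core whenever one of its shortest odd cycles contains a spoke.

\end{document}
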